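# Deformation Quantization of Smooth Maps

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $p:P\to M$ be a surjective submersion and $\star$ a star product on $M$. Weiß [W], building on joint work with Bordemann, Neumaier and Waldmann [BNWW], proved that the sections of any vector bundle over $P$ can be deformed into a right $\star$-module, uniquely up to equivalence. For principal bundles he proved the invariant version. The present work removes the assumption that $p$ is a submersion and determines how far each conclusion extends.

### Motivation

Critical points are often unavoidable, as for maps from a closed manifold to $\mathbb R^n$. The known theory, however, concerns maps of constant rank.

Submanifolds were studied in [BGHHW], and Willwacher [Wi] showed that even a coisotropic point can be obstructed. Hurle [Hu] computed the relevant Hochschild cohomology for submersions onto closed submanifolds. (The statement in his introduction only asks that the image be a closed submanifold. By Theorem 5.2 below it does not extend to $t\mapsto t^3$.) Dippell, Esposito, Schnitzer and Waldmann [DESW] constructed global homotopies for submersions and submanifolds, with invariant versions when an invariant connection exists.

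All these computations rest on a linear local model of the map. No such model exists where the rank jumps.

### Results of the work

The *corank* of $p$ will mean the largest dimension of a cokernel of $T_up$. A deformation is called *tame* if its $r$-th term differentiates sections at most $r$ times.

*A smooth map admits a tame deformation quantization for every star product if and only if its corank is at most one. The deformation can be made invariant under any symmetry group acting properly on $P$.*

For generic maps the order condition can be dropped.

*If the Poisson tensor is nonzero on a dense set, then a generic map admits a deformation quantization if and only if its corank is at most one. Quantizable maps are dense if and only if $\dim P\ge 2\dim M-3$.*

One might expect the corank to decide existence with neither tameness nor genericity assumed. This is false. The curves $(t^2,t^{2m+1})$ are quantizable for every star product and $(t^2,0)$ is not, so jets of fixed order at the points of higher corank cannot decide the question.

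For uniqueness no side condition is needed.

*Uniqueness holds for every star product if and only if the map is a submersion. Submersions are also exactly the maps for which every natural star product has a natural module, whose $r$-th term has order at most $r$ in both arguments. These orders are optimal.*

Behind these statements are three results on the Hochschild cohomology. It vanishes above the corank for every map, its first group vanishes only for submersions, and for generic maps it is computed in all degrees by the tangent map.

### Applications and outlook

- Generic maps to a four-dimensional space-time from a manifold of dimension at least five are quantizable for every star product.
- Lefschetz critical points and simple branch points over a symplectic surface obstruct quantization, although a generic perturbation of such a map is quantizable.
- Two questions are left open. We do not describe all nongeneric maps of higher corank that have non-tame deformations. In corank one we show that there are uncountably many equivalence classes, but we do not classify them.

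### Outline of the work

Section 1 contains the definitions and main theorems. Section 2 sets up the order filtration of the Hochschild complex, and Section 3 proves existence. Section 4 treats generic maps and the exceptional examples. Section 5 deals with uniqueness and naturality, using a lemma proved in Appendix A.

## 1 Deformation quantization of smooth maps

Throughout, $p:P\to M$ is a smooth map between nonempty manifolds of dimensions $N$ and $n$, and $E\to P$ is a complex vector bundle of positive rank. Functions are complex-valued, and $\hat a=p^*a$. We put
$$c(u)=\dim\operatorname{coker}T_up,\qquad c(p)=\max_{u\in P}c(u).$$

Star products $a\star b=\sum_r\lambda^rC_r(a,b)$ are differential and unital. The Poisson tensor is given by $C_1(a,b)-C_1(b,a)=\mathrm i\pi(da,db)$ and may be zero. A star product is *natural* if each $C_r$ has order at most $r$ in both arguments [GR].

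Let $\mathcal D^l$ be the differential operators of order at most $l$ on $\Gamma(E)$, with $\mathcal D^l=0$ for $l<0$, and let $\mathcal D=\bigcup_l\mathcal D^l$.

**Definition 1.1 (Cochains).** The space $\mathrm{HC}^{k,l}$ consists of the $k$-linear maps from $C^\infty(M)$ to $\mathcal D^l$ which, over each chart of $M$, have the form
$$\phi(a_1,\dots,a_k)=\sum p^*(\partial^{\alpha_1}a_1\cdots\partial^{\alpha_k}a_k)\,\phi^{\alpha_1\dots\alpha_k}.$$
The coefficients are operators of order at most $l$, and the $|\alpha_i|$ are bounded independently of the chart. The coefficients are unique. The largest occurring $|\alpha_i|$ is the *order in $a_i$*.

**Definition 1.2 (Deformation quantization).** A *deformation quantization* of $(p,E)$ is a series $\rho=\sum_r\lambda^r\rho_r$ of $1$-cochains with
$$\rho_0(a)=\hat a,\qquad \rho(a\star b)=\rho(b)\rho(a).$$
Two of them are *equivalent* if they are conjugate under an element of $\mathrm{id}+\lambda\mathcal D[[\lambda]]$. We call $\rho$ *tame* if $\rho_r\in\mathrm{HC}^{1,r}$ for all $r$, and *natural* if moreover $\rho_r(a)$ has order at most $r$ in $a$.

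For submersions this is the notion of [W], with $s\bullet a=\rho(a)s$. Natural modules are defined in [Hu]. Since $\rho(1)$ is an invertible idempotent, $\rho(1)=\mathrm{id}$.

A *symmetry* is a Lie group $G$ acting on $M$, on $P$, and by bundle automorphisms on $E$, such that all projections are equivariant, $\star$ is invariant, and the action on $P$ is proper. A principal bundle, with the trivial action on $M$, is an example.

**Definition 1.3 (One-generic maps).** Let $\Sigma^c\subset J^1(P,M)$ be the manifold of jets with $c$-dimensional cokernel. The map $p$ is *one-generic at $u$* if $j^1p$ is transverse to $\Sigma^{c(u)}$ at $u$. It is *one-generic* if this holds at every point.

When nonempty, $\Sigma^c$ has codimension $c(N-n+c)$. By Thom's transversality theorem, one-generic maps are dense in the Whitney $C^\infty$ topology [GG, Chap. II].

**Theorem 1.4 (Existence).** *The pair $(p,E)$ has a tame deformation quantization for every star product on $M$ if and only if $c(p)\le1$. In this case it can be chosen invariant under any given symmetry.*

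**Theorem 1.5 (Generic maps).**

1. *A one-generic map has a deformation quantization for every star product if and only if $c(p)\le1$.*
2. *Fix $E$ and a star product with $\pi\ne0$ on a dense set. On an open dense subset of $C^\infty(P,M)$, a deformation quantization exists if and only if $c(p)\le1$. The maps admitting one are dense if and only if $N\ge2n-3$.*

**Theorem 1.6 (Uniqueness and naturality).** *The following are equivalent.*

1. *The map $p$ is a submersion.*
2. *For every star product, any two deformation quantizations of $(p,E)$ are equivalent.*
3. *For every natural star product, $(p,E)$ has a natural deformation quantization.*

*In this case 2 and 3 also hold invariantly under any symmetry. For the module of functions, the natural deformation can be chosen with $\hat a\bullet b=p^*(a\star b)$.*

*If $c(p)=1$, then for every star product there are uncountably many inequivalent tame deformation quantizations.*

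## 2 The order filtration of the Hochschild complex

This section holds for every smooth map. The passage to symbols and Koszul complexes is familiar from the constant rank case [W, Hu, DESW]. Here only principal symbols are used.

### 2.1 The obstruction equation

The Hochschild differential is
$$\delta\phi(a_0,\dots,a_k)=\hat a_0\phi(a_1,\dots,a_k)+\sum_{j=1}^k(-1)^j\phi(\dots,a_{j-1}a_j,\dots)+(-1)^{k+1}\phi(a_0,\dots,a_{k-1})\circ\hat a_k .$$
It preserves $\mathrm{HC}^{\bullet,l}$ and commutes with left multiplication by $C^\infty(P)$. The cohomology of $\bigcup_l\mathrm{HC}^{\bullet,l}$ is denoted by $\mathrm{HH}^\bullet$.

Let $\operatorname{Alt}$ be the signed sum over all permutations of the arguments. The middle terms of $\delta$ cancel under it, so
$$\operatorname{Alt}\delta\phi(a_0,\dots,a_k)=\sum_j(-1)^j[\hat a_j,\operatorname{Alt}\phi(a_0,\dots,a_{j-1},a_{j+1},\dots,a_k)].\tag{2.1}$$

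In order $r$ the module equation reads
$$\delta\rho_r=R_r,\qquad R_r(a,b)=\sum_{j=0}^{r-1}\rho_j(C_{r-j}(b,a))-\sum_{j=1}^{r-1}\rho_j(a)\rho_{r-j}(b).\tag{2.2}$$
If the lower equations hold, then $\delta R_r=0$ by the algebraic computation in [W, Sect. 2.4]. For $r=1$ we obtain
$$[\hat a,\rho_1(b)]-[\hat b,\rho_1(a)]=-\mathrm i\,p^*\big(\pi(da,db)\big).\tag{2.3}$$

Conjugation by $\exp(\lambda^rT)$ keeps the terms below order $r$ and replaces $\rho_r$ by $\rho_r-\delta T$. The first-order terms of equivalent deformations differ by a coboundary.

**Remark 2.1 (Averaging).** A proper action has a cutoff function. This is a smooth $\chi\ge0$ on $P$ with $\int_Gg\triangleright\chi\,dg=1$ for left Haar measure, such that over each compact subset of $P$ the integrand has compact support in $g$. The map
$$\phi\mapsto\int_Gg\triangleright(\chi\phi)\,dg$$
projects onto the invariant cochains. It commutes with $\delta$, preserves all order bounds, and preserves scalar principal symbols. Hence a primitive of an invariant cocycle can be made invariant without losing any of these properties.

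### 2.2 Leading terms

We regard the principal symbol $\sigma_l(D)\in\Gamma(\operatorname{Sym}^lTP\otimes\operatorname{End}E)$ as a fibrewise polynomial on $T^*P$. Then $\sigma_{l-1}([D,f])=\partial_{df}\sigma_l(D)$, the fibre derivative in the direction $df$.

Let $\mathcal S^l\subset\mathcal D^l$ consist of the operators for which $\sigma_l$ is scalar. Locally such an operator is a scalar operator plus an element of $\mathcal D^{l-1}$. Therefore
$$\mathcal D^{l-1}\subset\mathcal S^l,\quad \mathcal S^k\mathcal S^l\subset\mathcal S^{k+l},\quad[\mathcal S^k,\mathcal D^l]\subset\mathcal D^{k+l-1},\quad[\mathcal S^k,\mathcal S^l]\subset\mathcal S^{k+l-1}.\tag{2.4}$$

The *symbol complex* is
$$K^{k,l}=\Gamma(\Lambda^kp^*TM\otimes\operatorname{Sym}^lTP\otimes\operatorname{End}E).$$
Its differential $\kappa:K^{k,l}\to K^{k+1,l-1}$ is the bundle map
$$\kappa\omega(\alpha_0,\dots,\alpha_k)=-\sum_j(-1)^j\partial_{p^*\alpha_j}\,\omega(\alpha_0,\dots,\alpha_{j-1},\alpha_{j+1},\dots,\alpha_k).$$

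**Lemma 2.2 (Leading terms).** *Let $Z^{k,l}=\{\phi\in\mathrm{HC}^{k,l}:\delta\phi\in\mathrm{HC}^{k+1,l-1}\}$. Then $L_l\phi=\operatorname{Alt}\sigma_l\phi$ defines a map $Z^{k,l}\to K^{k,l}$ with the following properties.*

1. *It is onto, and scalar elements have $\mathcal S^l$-valued preimages.*
2. *$L_{l-1}\delta\phi=\kappa L_l\phi$.*
3. *If $L_l\phi=0$, then $\phi-\delta\psi\in\mathrm{HC}^{k,l-1}$ for some $\psi\in\mathrm{HC}^{k-1,l}$. If $\phi$ is $\mathcal S^l$-valued, $\psi$ can be chosen so too.*

**Proof.** Put $F=\operatorname{Sym}^lTP\otimes\operatorname{End}E$. Left and right multiplication by a function agree on principal symbols, and $\sigma_l$ has a left $C^\infty(P)$-linear splitting. So $\mathrm{HC}^{\bullet,l}/\mathrm{HC}^{\bullet,l-1}$ is the differential Hochschild complex with values in the symmetric bimodule $\Gamma(F)$.

Over a chart $V$ of $M$, this is the tensor product of $\Gamma(p^{-1}V,F)$ with the complex of constant coefficient cochains on $\mathbb R^n$. The latter is graded by total order. By the Hochschild–Kostant–Rosenberg theorem [CGD], its cohomology consists of the antisymmetric cochains $\Lambda^\bullet\mathbb C^n$ of order one in each argument.

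Thus a $k$-cocycle $\eta$ is locally such an antisymmetric cochain plus the coboundary of a cochain of no larger total order. Since $\operatorname{Alt}$ kills coboundaries here, the first summand is $\operatorname{Alt}\eta/k!$, which is globally defined. The local primitives glue by a partition of unity on $P$. Hence $L_l$ identifies the cohomology of the quotient complex with $K^{\bullet,l}$.

The same argument applies to the scalar subbundle of $F$. This proves 1 and 3. Assertion 2 is the symbol of (2.1). ∎

**Corollary 2.3 (Lowering the order).** *If $\phi\in\mathrm{HC}^{k,l}$ is a cocycle and $L_l\phi\in\operatorname{im}\kappa$, then $\phi-\delta\psi\in\mathrm{HC}^{k,l-1}$ for some $\psi\in\mathrm{HC}^{k-1,l+1}$.*

**Proof.** Write $L_l\phi=\kappa L_{l+1}\psi'$ by assertion 1, and apply assertion 3 to $\phi-\delta\psi'$. ∎

## 3 Existence in corank at most one

The rank of $\kappa$ may jump in low degrees. In degrees above the corank it cannot, and this is all that existence requires.

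**Lemma 3.1.** *For $k>c(p)$ the sequence $K^{k-1,l+1}\to K^{k,l}\to K^{k+1,l-1}$ is exact, and so is its scalar part.*

**Proof.** At $u\in P$, split $T_uP=\ker\oplus\,W$ and $T_{p(u)}M=W\oplus\operatorname{coker}$. The fibre of the symbol complex is the tensor product of the polynomial de Rham complex of $W^*$ with
$$\Lambda^\bullet\operatorname{coker}\otimes\operatorname{Sym}^\bullet\ker\otimes\operatorname{End}E_u .$$
By the Poincaré lemma its cohomology is this second factor, which vanishes for $k>c(u)$.

The ranks of the two bundle maps are lower semicontinuous, and by fibrewise exactness their sum is constant. Both are therefore locally constant. So the sequence of bundles splits, and it is exact on sections. The scalar part is the case of the trivial line bundle. ∎

**Theorem 3.2 (Vanishing above the corank).** *For every smooth map and every $k>c(p)$, each cocycle in $\mathrm{HC}^{k,l}$ has a primitive in $\mathrm{HC}^{k-1,l+1}$. In particular $\mathrm{HH}^k=0$, and the same holds for invariant cochains.*

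**Proof.** A cocycle satisfies $\kappa L_l\phi=0$. Apply Lemma 3.1 and Corollary 2.3 and use induction on $l$. The invariant case follows from Remark 2.1. ∎

Applied directly to $R_r$, this theorem would lose one order too many. The loss is avoided because the antisymmetric part of $R_r$ consists of commutators.

**Proposition 3.3 (Tame extension).** *Let $c(p)\le1$. If $\rho_0,\dots,\rho_{r-1}$ satisfy (2.2) and each $\rho_j$ is $\mathcal S^j$-valued, then $\delta\rho_r=R_r$ has an $\mathcal S^r$-valued solution.*

**Proof.** By (2.4), $R_r$ is $\mathcal S^r$-valued, while
$$\operatorname{Alt}R_r(a,b)=\sum_{j=0}^{r-1}\rho_j\big(C_{r-j}(b,a)-C_{r-j}(a,b)\big)-\sum_{j=1}^{r-1}[\rho_j(a),\rho_{r-j}(b)]$$
is $\mathcal S^{r-1}$-valued. Thus $L_rR_r=0$. By Lemma 2.2 there is an $\mathcal S^r$-valued $\psi_1$ with $R'=R_r-\delta\psi_1\in\mathrm{HC}^{2,r-1}$.

By (2.1) and (2.4), $\operatorname{Alt}R'$ is still $\mathcal S^{r-1}$-valued. So $L_{r-1}R'$ is scalar, and it is $\kappa$-closed. Lemmas 3.1 and 2.2 give an $\mathcal S^r$-valued $\psi_2\in Z^{1,r}$ with $L_{r-1}(R'-\delta\psi_2)=0$.

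By Lemma 2.2(3), subtracting the coboundary of an element of $\mathrm{HC}^{1,r-1}$ leaves a cocycle in $\mathrm{HC}^{2,r-2}$. By Theorem 3.2 this has a primitive in $\mathrm{HC}^{1,r-1}$. All primitives used are $\mathcal S^r$-valued, and their sum is $\rho_r$. ∎

**Proof of Theorem 1.4.** If $c(p)\le1$, apply Proposition 3.3 recursively, averaging at each step when a symmetry is given.

Suppose $c(u)\ge2$. Choose coordinates $v$ near $p(u)$ with $d\hat v^1(u)=d\hat v^2(u)=0$. Let $\chi$ be a bump function in the chart that equals $1$ near $p(u)$. The bivector $\pi=\chi\,\partial_1\wedge\partial_2$ is Poisson, so it has a star product [Ko].

Take $a=v^1$ and $b=v^2$ near $p(u)$. If $\rho_1$ is $\mathcal D^1$-valued, both commutators in (2.3) vanish at $u$, whereas the right-hand side does not. ∎

## 4 Generic maps

The last argument does not exclude a term $\rho_1$ of high order. For one-generic maps we exclude it by linearizing the whole complex.

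### 4.1 Linearization

Choose coordinates $z$ centred at $u$, coordinates $v$ on $M$, and a frame of $E$. Identify $D=\sum D_\beta(z)\partial^\beta$ with the polynomial $\sum D_\beta(z)\zeta^\beta$.

A smooth function $F(z,h)$, defined for small $h\in\mathbb R^N$, acts on these polynomials through its Taylor series in $h$, with $h=\partial/\partial\zeta$. We write $F\cdot D$ for this action. The Leibniz rule says $D\circ f=f(z+h)\cdot D$. Hence
$$[D,p^i]=\xi^i\cdot D,\qquad\xi(z,h)=p(z+h)-p(z).$$

For a $k$-cochain put
$$A\phi=\sum_{i_1<\dots<i_k}\operatorname{Alt}\phi(v^{i_1},\dots,v^{i_k})\,e_{i_1}\wedge\dots\wedge e_{i_k}.$$
With $\xi_0(z,h)=p'(z)h$, formula (2.1) and the definition of $\kappa$ become
$$A\delta\phi=-\xi\wedge A\phi,\qquad\kappa\omega=-\xi_0\wedge\omega.\tag{4.1}$$

For a smooth map $\gamma(z,h)$ with $\gamma(z,0)=z$ define
$$\Phi_\gamma D=\sum_\beta D_\beta(\gamma(z,h))\cdot\zeta^\beta .$$
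This map preserves orders and principal symbols, and
$$\Phi_\gamma(F\cdot D)=F(\gamma(z,h),h)\cdot\Phi_\gamma D.\tag{4.2}$$
Indeed, (4.2) is immediate for $F=f(z)h^\alpha$, and Taylor remainders of high order in $h$ act as zero on both sides.

**Lemma 4.1 (Leading terms of coboundaries).** *Let $p$ be one-generic at $u$. If $\phi\in\mathrm{HC}^{k,l}$ is the coboundary of a cochain of any order, then $L_l\phi\in\operatorname{im}\kappa$ near $u$.*

**Proof.** Put $c=c(u)$ and $m=N-n+c$. Choose coordinates $z=(x,y)\in\mathbb R^m\times\mathbb R^{n-c}$ in which $p(x,y)=(q(x,y),y)$. Near $u$, the jet of $p$ lies in $\Sigma^c$ exactly where $\partial_xq=0$. Transversality says that $z\mapsto\partial_xq(z)\in\mathbb R^{c\times m}$ is a submersion at $0$.

We have $\xi=(\mu h_x+\nu h_y,\,h_y)$, where
$$\mu(z,h)=\int_0^1\partial_xq(z+th)\,dt,\qquad\nu(z,h)=\int_0^1\partial_yq(z+th)\,dt.$$
Choose a linear map $\ell$ such that $(\mu(\cdot,0),\ell)$ is a local diffeomorphism. The implicit function theorem gives a smooth $\gamma(z,h)$ with
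$$\mu(\gamma,h)=\mu(z,0),\qquad\ell\gamma=\ell z,\qquad\gamma(z,0)=z .$$
Then
$$\xi(\gamma,h)=B\,\xi_0(z,h),\qquad B=\begin{pmatrix}1&\nu(\gamma,h)-\nu(z,0)\\0&1\end{pmatrix}.$$

Since $B(z,0)=1$, the map $\Psi=\Lambda^\bullet(B^{-1})\circ\Phi_\gamma$ preserves orders and principal symbols. By (4.2) it satisfies $\Psi(\xi\wedge\omega)=\xi_0\wedge\Psi\omega$.

If $\phi=\delta\psi$, then (4.1) gives $\Psi A\phi=\kappa\Psi A\psi$. The part of degree $l$ in $\zeta$ of the left-hand side is $L_l\phi$. Since $\kappa$ is homogeneous in $\zeta$, the claim follows. ∎

### 4.2 Cohomology and obstructions

**Theorem 4.2 (Hochschild cohomology of generic maps).** *Let $p$ be one-generic, and let $F_l\subset\mathrm{HH}^k$ consist of the classes represented in $\mathrm{HC}^{k,l}$. Then $L_l$ induces an isomorphism*
$$F_l/F_{l-1}\cong H^{k,l}(K,\kappa).$$
*In particular, $\mathrm{HH}^k\ne0$ exactly for $0\le k\le c(p)$.*

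**Proof.** By Lemma 4.1 and a partition of unity, the leading term of a coboundary lies in $\operatorname{im}\kappa$ globally. So the map is well defined, and it is injective by Corollary 2.3. Induction with the same two facts shows that a coboundary of order at most $j$ has a primitive of order at most $j+1$.

For surjectivity let $\kappa\omega=0$, and choose $\phi\in Z^{k,l}$ with $L_l\phi=\omega$. Then $L_{l-1}\delta\phi=0$. Hence $\delta(\phi-\psi)\in\mathrm{HC}^{k+1,l-2}$ for some $\psi\in\mathrm{HC}^{k,l-1}$. This coboundary has a primitive $\psi'\in\mathrm{HC}^{k,l-1}$, and $\phi-\psi-\psi'$ is a cocycle with leading term $\omega$.

Finally, the image of $\kappa$ in $K^{k,0}$ maps to zero in $\Lambda^k\operatorname{coker}T_up\otimes\operatorname{End}E_u$. So $H^{k,0}\ne0$ for $k\le c(u)$. Theorem 3.2 covers the remaining degrees. ∎

**Corollary 4.3 (The pointwise obstruction).** *If $p$ is one-generic at $u$ and has a deformation quantization, then $\pi$ maps to zero in $\Lambda^2\operatorname{coker}T_up$.*

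**Proof.** Apply Lemma 4.1 to $R_1=\delta\rho_1\in\mathrm{HC}^{2,0}$. Its leading term is $-\mathrm i\,p^*\pi\cdot\mathrm{id}$. ∎

**Proof of Theorem 1.5.** Part 1 follows from Theorem 1.4 and Corollary 4.3, using the bivector $\chi\,\partial_1\wedge\partial_2$ as before.

For part 2, let $\mathcal U_+$ be the open set of maps with $c(p)\le1$. These maps are quantizable. Let $\Sigma^c_\pi$ be the open subset of $\Sigma^c$ on which $\pi$ has nonzero image in $\Lambda^2\operatorname{coker}$. Let $\mathcal U_-$ consist of the maps whose $1$-jet meets some $\Sigma^c_\pi$ transversally at some point. Transverse intersections persist, so $\mathcal U_-$ is open. By Corollary 4.3 none of its elements is quantizable.

Suppose $p$ is one-generic at a point $u$ with $c(u)\ge2$. In a chart, replace $p$ by $p+\chi\cdot(Yp+w)$. Here $Y$ is a small matrix, $w$ is a small vector, and $\chi$ is a bump function on $P$ equal to $1$ near $u$. The new germ at $u$ is an affine image of the old one, so it is one-generic of the same corank.

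First choose the new image point so that $\pi\ne0$ there. Then choose $Y$ so that $\pi$ has nonzero image in $\Lambda^2\operatorname{coker}$, which is a nonempty Zariski open condition on $1+Y$. Thus $p$ lies in the closure of $\mathcal U_-$. Since one-generic maps are dense, so is $\mathcal U_+\cup\mathcal U_-$.

If $N\ge2n-3$, then $\operatorname{codim}\Sigma^c\ge2(N-n+2)>N$ for $c\ge2$. So all one-generic maps lie in $\mathcal U_+$.

If $N\le2n-4$, there is a one-generic germ of corank at least two. For $N\le n-2$ take an immersion. Otherwise put $m=N-n+2\le n-2$ and take
$$(x,y)\mapsto\Big(\tfrac12|x|^2,\ \sum_{i\le m}x_iy_i,\ y\Big),\qquad (x,y)\in\mathbb R^m\times\mathbb R^{n-2}.$$
A cutoff extends the germ to a map on $P$. By the perturbation above, $\mathcal U_-\ne\emptyset$. ∎

### 4.3 Exceptional maps

**Example 4.4 (Even germs).** Suppose $p(-z)=p(z)$ in a chart centred at $u$. Then a deformation quantization can exist only if $\pi(p(u))=0$.

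To see this, take $\gamma(z,h)=z-h/2$, so that $\xi(\gamma(0,h),h)=0$. Apply $\Phi_\gamma$ to (2.3), written as $\mathrm i\,p^*\pi=\xi\wedge A\rho_1$, and evaluate at $z=0$. By (4.2) the right-hand side vanishes.

This covers the maps $\mathbb C^d\to\mathbb C$ given by $\sum z_j^2$. The functional used is a local form of the fixed point trace of Atiyah and Bott [AB].

**Proposition 4.5 (Cusps).** *For $m\ge1$ the map $p_m(t)=(t^2,t^{2m+1})$ has corank two at $0$. Nevertheless $\mathrm{HH}^2=0$, so $p_m$ has a deformation quantization for every star product on $\mathbb R^2$.*

**Proof.** Here the charts and the frame are global. The chain map $A$ preserves the order filtration. By the proof of Lemma 2.2 it is a quasi-isomorphism on each graded piece, and hence a quasi-isomorphism. Thus
$$\mathrm{HH}^2\cong\mathcal D/(\xi^1\cdot\mathcal D+\xi^2\cdot\mathcal D).$$
We have $\xi^1=h(2t+h)$ and $\xi^2=h\,g(t,h)$, where the polynomial $g$ satisfies $g(-h/2,h)=(h/2)^{2m}$. So $h^{2m+1}$ lies in the ideal $(\xi^1,\xi^2)$. Since $h=\partial/\partial\zeta$ is surjective on $\mathcal D$, the quotient vanishes. Hence (2.2) can be solved in every order. ∎

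The maps $p_m$ and $t\mapsto(t^2,0)$ have the same $2m$-jet at $0$ and corank one elsewhere. For the Moyal product the first is quantizable and the second is not. So tameness cannot be omitted from the converse in Theorem 1.4, nor genericity from Theorem 1.5.

## 5 Uniqueness and natural deformations

### 5.1 The first cohomology

In degree one there are no exceptional maps. The reason is the following lemma, proved in Appendix A.

**Lemma 5.1.** *Let $f$ be a smooth function and $D$ a scalar differential operator of any order near $0\in\mathbb R^N$. If $[D,f]=1$, then $df(0)\ne0$.*

**Theorem 5.2 (Characterization of submersions).** *Let $X$ be a real vector field on $M$ with $X(p(u))\notin\operatorname{im}T_up$ for some $u$. Then the cocycle $\phi_X(a)=p^*(Xa)$ is not a coboundary. Consequently $\mathrm{HH}^1=0$ if and only if $p$ is a submersion.*

**Proof.** Taking a linear function in flow box coordinates for $X$, we find $a$ with
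$$a(p(u))=0,\qquad d\hat a(u)=0,\qquad Xa=1\ \text{ near }p(u).\tag{5.1}$$
If $\phi_X=\delta T$, then $[-T,\hat a]=\mathrm{id}$ near $u$. A diagonal entry of this equation in a local frame contradicts Lemma 5.1. For submersions $\mathrm{HH}^1=0$ by Theorem 3.2. ∎

### 5.2 Natural deformations of submersions

The next proof uses equivalences of the form that Gutt and Rawnsley [GR] found for natural star products. The use of a commutant to bound the order in the other argument is related to an argument of Karabegov [Ka].

**Proposition 5.3 (Natural deformations).** *Let $p$ be a submersion and $\star$ natural. Then there is a natural deformation quantization, invariant under any given symmetry. For the module of functions one can also achieve $\rho(a)1=\hat a$.*

**Proof.** Start with an invariant $\rho$ such that every $\rho_j$ is $\mathcal S^j$-valued. By (2.4), conjugation by $\exp(\lambda^rT)$ with $T\in\mathcal S^{r+1}$ preserves this order condition. Suppose $\rho_j$ has order at most $j$ in the function for all $j<r$. We find an invariant $T\in\mathcal S^{r+1}$ that achieves the same for $j=r$.

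*Step 1: $\rho_r$ has order at most $r+1$ in the function.* By (2.2),
$$\rho_r(ab)-\hat a\rho_r(b)=\rho_r(a)\circ\hat b-R_r(a,b).$$
Every term on the right has order at most $r$ in $b$. So $(\rho_r(ab)s)(u)=0$ whenever $a$ vanishes at $p(u)$ and $b$ has vanishing $r$-jet there. This proves the claim.

*Step 2: the top coefficients are functions.* Any $Q_0\in\Gamma(\operatorname{End}E)$ extends to a series $Q=\sum\lambda^jQ_j$ with $Q_j\in\mathcal D^j$ that commutes with $\rho$. Indeed, the equation in order $j$ is
$$[\hat a,Q_j]=-\sum_{i=1}^j[\rho_i(a),Q_{j-i}].$$
Up to sign, the right-hand side is the lowest remaining coefficient of the commutator of $\rho(a)$ with the series built so far. It is therefore a cocycle. It is $\mathcal D^{j-1}$-valued by (2.4), so Theorem 3.2 supplies $Q_j$.

In order $r$ we obtain
$$[\rho_r(a),Q_0]=-\sum_{j<r}[\rho_j(a),Q_{r-j}],$$
which has order at most $r$ in $a$. Hence the coefficients $\rho_r^\alpha$ with $|\alpha|=r+1$ commute with every $Q_0$, so they are functions. They define an invariant section $\theta$ of $\operatorname{Sym}^{r+1}p^*TM$ by
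$$(\rho_r(a_0\cdots a_r)s)(u)=\theta(da_0,\dots,da_r)\,s(u),$$
where all $a_i$ vanish at $p(u)$.

*Step 3: removing $\theta$.* Since $p$ is a submersion, $\operatorname{Sym}^{r+1}TP\to\operatorname{Sym}^{r+1}p^*TM$ is onto. So there is $T\in\mathcal S^{r+1}$ with
$$T(\hat a_0\cdots\hat a_rs)(u)=-\theta(da_0,\dots,da_r)\,s(u)$$
for all $u$ and all such $a_i$. Averaging preserves this condition, so we may take $T$ invariant. The new term $\rho_r(a)+[T,\hat a]$ has order at most $r$ in $a$.

For the module of functions, choose instead $T\in\mathcal D^{r+1}$ with $T\hat a=-\rho_r(a)1$ for all $a$. This is possible in product charts by Step 1, and then globally and invariantly by a partition of unity and averaging. This $T$ satisfies the condition of Step 3, and $T1=0$. Hence the new $\rho_r(a)$ annihilates $1$.

The successive conjugations converge $\lambda$-adically. ∎

**Proof of Theorem 1.6.** Let $p$ be a submersion. If two deformations agree below order $r$, their $r$-th terms differ by a cocycle. By Theorem 3.2 it equals $\delta T$, with $T$ invariant in the invariant case. Conjugating by $\exp(\lambda^rT)$ and iterating proves 2, as in [W]. Proposition 5.3 gives 3, and $\rho(a)1=\hat a$ implies $\hat a\bullet b=p^*(a\star b)$.

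Now suppose that $p$ is not a submersion, and choose $X$ and $u$ as in Theorem 5.2. For the pointwise product, $a\mapsto p^*(e^{t\lambda X}a)$ is a deformation quantization with first-order term $t\phi_X$. These are pairwise inequivalent for $t\in\mathbb C$, so 2 fails.

For the natural star product $a\star b=\sum_r\frac{\lambda^r}{r!}X^ra\,X^rb$, equation (2.2) gives
$$\hat a\rho_1(a)s-\rho_1(a^2)s+\rho_1(a)(\hat as)=p^*(Xa)^2\,s.$$
Take $a$ as in (5.1). If $\rho_1$ has order at most one in both arguments, the left-hand side vanishes at $u$, while the right-hand side is $s(u)$. So 3 fails.

Finally let $c(p)=1$ and let $\star$ be arbitrary. Take $\rho_1$ from Proposition 3.3. By the same proposition every $\rho_1+t\phi_X$ extends to a tame deformation. By Theorem 5.2 these are pairwise inequivalent. ∎

**Proposition 5.4 (The orders are optimal).** *Suppose $\pi(p(u))\ne0$ for some $u$. In every tame deformation quantization, $\rho_r$ has order exactly $r$ in the section and at least $r$ in the function.*

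**Proof.** Taking the trace of (2.3), we find $a$ and $\zeta\in T_u^*P$ such that $Y=\sigma_1(\rho_1(a))(\zeta)$ has nonzero trace. In particular $Y$ is not nilpotent. Since $\rho_1(1)=0$, we may assume $a(p(u))=0$.

The principal symbols of the module equations show that $b\mapsto\sum_r\lambda^r\sigma_r(\rho_r(b))$ is multiplicative for the pointwise product. Hence
$$\sigma_r(\rho_r(a^r))(\zeta)=Y^r\ne0 .$$
As $a^r$ has vanishing $(r-1)$-jet at $p(u)$, both assertions follow. ∎

## Appendix A: The equation $[D,f]=1$

We reduce Lemma 5.1 from smooth to algebraic functions. Two published results are used.

- **(A)** Let $\Bbbk$ be a field of characteristic zero and $f$ a nonunit of $\mathcal O=\Bbbk[[w_1,\dots,w_d]]$. If a prime $\mathfrak q$ contains all $\partial f/\partial w_j$, then $f\in\mathfrak q$ [HS, Sect. 7.1]. Moreover $f\in\mathfrak q^2\mathcal O_{\mathfrak q}$, by the Jacobian criterion [Ma, §30].
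- **(B)** A nonzero holomorphic germ with $f(0)=0$ whose Bernstein–Sato polynomial is $s+1$ satisfies $df(0)\ne0$. This is due to Briançon and Maisonobe [BM].

**Proof of Lemma 5.1.** Suppose $df(0)=0$, and subtract $f(0)$ from $f$. For $D=\sum D_\beta\partial^\beta$, the equation $[D,f]=1$ is the finite system
$$\sum_{\beta>\alpha}\binom\beta\alpha D_\beta\,\partial^{\beta-\alpha}f=\begin{cases}1,&\alpha=0,\\0,&\alpha\ne0.\end{cases}\tag{A.1}$$

Consider all data consisting of a complete regular local $\mathbb C$-algebra $(\mathcal O,\mathfrak n)$, commuting $\mathbb C$-derivations $\partial_1,\dots,\partial_N$, an element $f\in\mathfrak n^2$, and a solution $(D_\beta)$ of (A.1) in $\mathcal O$. Taylor expansion at $0$ gives one example. Choose an example with $d=\dim\mathcal O$ minimal.

Since (A.1) forces $f\ne0$, we have $d\ge1$. By Cohen's structure theorem, $\mathcal O=\Bbbk[[w_1,\dots,w_d]]$ for a field $\Bbbk\supset\mathbb C$. Put $f_j=\partial f/\partial w_j$ and $J=(f_1,\dots,f_d)$.

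*Step 1: the singularity is isolated.* Let $\mathfrak q\supset J$ be a prime. The derivations extend to the completion of $\mathcal O_{\mathfrak q}$, and (A.1) persists there. By (A) this is again an example. Minimality gives $\mathfrak q=\mathfrak n$, so $J$ contains a power of $\mathfrak n$.

*Step 2: $f$ is a polynomial in suitable coordinates.* This is Samuel's argument [Sa]. A sufficiently long truncation $g$ of $f$ satisfies $g-f=\sum c_{ij}f_if_j$ with $c_{ij}\in\mathfrak n$. By Taylor's formula, the substitution $w_i\mapsto w_i+\sum_jt_{ij}f_j$ turns $f$ into
$$f+\sum f_if_j\big(t_{ij}+O(t^2)\big).$$
The formal inverse function theorem solves $t_{ij}+O(t^2)=c_{ij}$ with $t_{ij}\in\mathfrak n$. The substitution is then an automorphism taking $f$ to $g$. So we may assume $f\in\Bbbk[w]$.

*Step 3: descent to a variety.* Let $\Bbbk_0\subset\Bbbk$ be the field generated over $\mathbb C$ by the coefficients of $f$. It is the function field of a smooth affine variety $Y$, which we may assume to have étale coordinates $y$ and on which the coefficients are regular.

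The local ring of $Y\times\mathbb C^d$ along $Y\times\{0\}$ is $\mathcal B=\Bbbk_0[w]_{(w)}$. The inclusion $\mathcal B\to\mathcal O$ is flat and local, hence faithfully flat.

The restriction $D|_{\mathcal B}:\mathcal B\to\mathcal O$ is a $\mathbb C$-linear differential operator. It therefore has a unique expression $\sum D'_\beta\,\partial_{y,w}^\beta$ with $D'_\beta\in\mathcal O$ [EGA, 16.11]. Its coefficients solve (A.1) for the derivations $\partial_{y,w}$. This is a finite linear system over $\mathcal B$, so by faithful flatness it has a solution in $\mathcal B$.

*Step 4: conclusion.* We have obtained an algebraic differential operator $D''$ with $[D'',f]=1$ on a Zariski open set meeting $Y\times\{0\}$. Subtracting $D''(1)$, we may assume $D''1=0$. Then $D''f^{k+1}=(k+1)f^k$ for all $k\ge0$, and hence
$$D''f^{s+1}=(s+1)f^s$$
identically in $s$. At a point of $Y\times\{0\}$ in the open set, the Bernstein–Sato polynomial of $f$ is thus $s+1$. But $f\in(w)^2$ vanishes there together with its differential. This contradicts (B). ∎
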